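\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\title{Spectral and edge extremal graphs differ for almost every forbidden graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $F$ is spectral-consistent if, for all large $n$, every $n$-vertex $F$-free graph of maximum spectral radius also has the maximum number of edges. Many families of graphs are known to have this property, and Liu and Ning asked for a characterization. We settle the question for a typical graph: for almost all $h$, almost no graph on $h$ vertices is spectral-consistent. We also show that the Tur\'an number of a typical $h$-vertex graph exceeds the size of the Tur\'an graph by $n^{2-\Theta(1/\log h)}$. The main step is a theorem about random graphs: in every optimal coloring, any two color classes span $\Omega(\log^2h)$ edges.
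\end{abstract}

\section{Introduction}

For a graph $F$, let $\ex(n,F)$ be the largest number of edges in an $F$-free graph on $n$ vertices, and let $\EX(n,F)$ be the set of graphs attaining it. If $\chi(F)=r+1\geq 3$, then $\ex(n,F)=e(T_{n,r})+o(n^2)$, where $T_{n,r}$ is the Tur\'an graph. We call $\ex(n,F)-e(T_{n,r})$ the {\em surplus} of $F$. Maximizing the spectral radius $\lambda_1(G)$ of the adjacency matrix in place of the number of edges defines $\spex(n,F)$ and $\SPEX(n,F)$. The systematic study of these was begun by Nikiforov \cite{Npaths}.

A central question in the area is whether the two problems have the same solutions. Following \cite{FGKLZ}, we say that $F$ is {\em spectral-consistent} if $\SPEX(n,F)\subseteq\EX(n,F)$ for all large $n$. Cliques \cite{NK}, color-critical graphs \cite{Nsat} and friendship graphs \cite{CFTZ} are spectral-consistent. Building on Yuan's solution \cite{Y} of the Tur\'an problem for the odd wheel $W_{2k+1}$, Cioab\u{a}, Desai and Tait showed that this can fail.

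\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}]\label{thm wheels}
If $k=7$ or $k\geq 9$, then $\SPEX(n,W_{2k+1})\cap\EX(n,W_{2k+1})=\emptyset$ for all large $n$.
\end{theorem}

They conjectured that such a failure is impossible when the extremal graphs are Tur\'an graphs with boundedly many edges added. This has been confirmed.

\begin{theorem}[Wang, Kang and Xue \cite{WKX}]\label{thm WKX}
If $\chi(F)=r+1\geq3$ and $\ex(n,F)=e(T_{n,r})+O(1)$, then $F$ is spectral-consistent.
\end{theorem}

Liu and Ning \cite{LN} then asked which graphs are spectral-consistent. Fang, Tait and Zhai \cite{FTZ} extended Theorem \ref{thm WKX} to surplus less than $\lfloor n/2r\rfloor$. For $r\geq3$, Byrne \cite{B} found the best linear bound on the surplus that forces consistency for finite families. Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ} gave a structural condition which covers generalized color-critical graphs and many edge blow-ups and odd-balloonings. Given this list, one might expect the odd wheels to be exceptional. We show that they are not.

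Let $F_H$ be the random graph obtained by choosing $h$ uniformly from $\{1,\dots,H\}$ and then choosing a graph on the vertex set $\{1,\dots,h\}$ uniformly.

\begin{theorem}\label{thm main}
With probability tending to $1$ as $H\to\infty$, the graph $F=F_H$ satisfies
\[
\SPEX(n,F)\cap\EX(n,F)=\emptyset\quad\text{for infinitely many }n.
\]
\end{theorem}

Equivalently, there is a set of integers $h$ of density one along which the proportion of $h$-vertex graphs with this property tends to $1$. In particular, almost no graph is spectral-consistent. All of the sufficient conditions above imply that the surplus is $O(n)$. Our second theorem shows that the typical surplus is nearly quadratic. Logarithms are to base $2$.

\begin{theorem}\label{thm turan}
For every $\epsilon>0$ there is a $K$ such that the following holds for $H$ large enough. With probability at least $1-\epsilon$, the graph $F=F_H$ and $r=\chi(F)-1$ satisfy
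\[
n^{2-K/\log H}\leq \ex(n,F)-e(T_{n,r})\leq n^{2-1/(3\log H)}\quad\text{for all large }n.
\]
\end{theorem}

Theorem \ref{thm main} has a deterministic part and a probabilistic part. Call a proper coloring of $F$ with $\chi(F)$ colors {\em optimal}.

\begin{theorem}\label{thm criterion}
Let $\chi(F)=r+1\geq3$. Suppose that $V(F)$ can be partitioned into $r$ sets which induce forests, and that in every optimal coloring of $F$ any two color classes span a cycle. Then $\SPEX(n,F)\cap\EX(n,F)=\emptyset$ for infinitely many $n$.
\end{theorem}

The octahedron $K_{2,2,2}$ is an example. The reason behind Theorem \ref{thm criterion} is the one behind Theorem \ref{thm wheels}: when the extra edges are spread unevenly over the parts, the two problems prefer different part sizes. Here the extremal graphs are unknown, so we compare the rates at which $\ex(n,F)$ and $\spex(n,F)$ grow with $n$.

The first hypothesis of Theorem \ref{thm criterion} is easy to verify for $F_H$. The second is supplied by the next theorem, which is the heart of the paper.

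\begin{theorem}\label{thm coloring}
For every $\epsilon>0$ there is a $\delta>0$ such that the following holds for $H$ large enough. With probability at least $1-\epsilon$, in every optimal coloring of $F_H$ any two color classes span more than $\delta\log^2H$ edges.
\end{theorem}

The order $\log^2H$ is best possible, since color classes have at most $2\log H$ vertices with high probability. The difficulty is that the statement concerns colorings with exactly $\chi(F_H)$ colors, while the chromatic number of a random graph is not known to this precision and is not concentrated on few values \cite{H,HR}. Our proof never locates it. We use two ideas from earlier work. The first is Heckel's coupling \cite{H}, which plants large independent sets in a random graph. The second is encoding by minimal fragments, as in the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and of Park and Pham \cite{PP}.

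\subsection*{Organization and notation}
Section \ref{section lemmas} collects the tools we need. Section \ref{section structure} describes the graphs in $\EX(n,F)$, and Section \ref{section criterion} proves Theorem \ref{thm criterion}. Section \ref{section planting} treats planted independent sets, and Section \ref{section coloring} proves Theorem \ref{thm coloring}. Theorems \ref{thm main} and \ref{thm turan} are deduced in Section \ref{section deduction}. We close with open problems.

We write $\alpha(G)$ for the independence number of $G$, $d(v)$ for the degree of $v$, $e(U)$ for the number of edges inside $U$, and $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for the adjacency eigenvalues. The uniformly random graph on $\{1,\dots,h\}$ is $G(h,1/2)$. Throughout, $L=\log H$.

\section{Background Lemmas}\label{section lemmas}

We begin with three classical results.

\begin{lemma}[Stability Theorem \cite{E67,S68}]\label{lem stability}
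If $\chi(F)=r+1\geq3$ and $G$ is an $F$-free graph with $n$ vertices and at least $e(T_{n,r})-o(n^2)$ edges, then $G$ can be turned into $T_{n,r}$ by changing $o(n^2)$ pairs.
\end{lemma}

\begin{lemma}[\cite{KST}, \cite{E59}]\label{lem KST}
For fixed $a$ we have $\ex(n,K_{a,a})=O(n^{2-1/a})$. For every $g$ there is a $c>0$ such that for all large $n$ some $n$-vertex graph of girth greater than $g$ has at least $n^{1+c}$ edges.
\end{lemma}

\begin{lemma}[Janson's Inequality, see \cite{JLR}]\label{lem janson}
Let $\mathcal I$ be a nonempty family of $k$-subsets of a finite set, and let $Q=\sum 2^{|I\cap I'|}$, summed over ordered pairs $(I,I')\in\mathcal I^2$ with $I\cap I'\neq\emptyset$. A uniformly random subset contains no member of $\mathcal I$ with probability at most $\exp(-|\mathcal I|^2/2Q)$.
\end{lemma}

The next lemma is a form of the P\'olya peaks lemma. It replaces an irregular function by a regular one.

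\begin{lemma}\label{lem peaks}
Let $1<\gamma_1<\gamma_2<2$, and let $\varphi:\mathbb N\to[0,\infty)$ satisfy $\varphi(n)/n^{\gamma_1}\to\infty$ and $\varphi(n)/n^{\gamma_2}\to0$. There are arbitrarily large $N$ for which some function $\Phi:(0,\infty)\to(0,\infty)$ has the following properties: $\varphi\leq\Phi$ on $\mathbb N$, $\varphi(N)=\Phi(N)$, $\Phi(x)/x^{\gamma_1}$ is nondecreasing, and $\Phi(x)/x^{\gamma_2}$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $g_t(x)=\max\{x^{\gamma_1},x^{\gamma_2}/t\}$. The ratio $\varphi(n)/g_t(n)$ attains its maximum $c$ at some $N$, and we take $\Phi=cg_t$. As $t\to\infty$ we have $c\to\infty$. Since $c\leq\varphi(N)/N^{\gamma_1}$, this forces $N\to\infty$.
\end{proof}

Finally we need the usual moment estimates for independent sets.

\begin{lemma}\label{lem moments}
Let $H$ be large, $H/(2L^2)\leq h\leq H$ and $L\leq k\leq2L-20\log L$. Let $F=G(h,1/2)$, let $X$ be the number of independent $k$-sets of $F$, and let $\mu=\E X$. Let $Q(F)=\sum2^{|I\cap I'|}$, summed over ordered pairs of intersecting independent $k$-sets. Then
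\[
\Pr(\alpha(F)>2L)\leq H^{-2},\qquad \mathrm{Var}\,X\leq H^{-2+o(1)}\mu^2,\qquad \E\, Q(F)\leq H^{-1+o(1)}\mu^2 .
\]
\end{lemma}

\begin{proof}
For $a=\lfloor2L\rfloor+1$, the expected number of independent $a$-sets is at most $2^{a/2}/a!\leq H^{-2}$. The expected number of ordered pairs of independent $k$-sets meeting in $\ell$ vertices is at most $\mu^2(k^2/h)^\ell2^{\binom\ell2}\leq\mu^22^{-\ell}b_\ell$, where
\[
b_\ell=\big(16L^4\,2^{\ell/2}/H\big)^{\ell}.
\]
We have $b_\ell=H^{-\ell+o(1)}$ for $\ell\leq3$, and $b_\ell\leq H^{-2+o(1)}$ for $4\leq\ell\leq L$. For $L<\ell\leq k$ we have $b_\ell\leq(16L^{-6})^L\leq H^{-2}$. The two remaining estimates follow, since only $\ell\geq2$ contributes to the variance.
\end{proof}

\section{Structural results for extremal graphs}\label{section structure}

In this section and the next, $F$ is a fixed graph with $h$ vertices and $\chi(F)=r+1\geq3$, and $p=1-1/r$. Let
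\[
\M=\{F[W]:\ W\subseteq V(F),\ \chi(F-W)\leq r-1\},\qquad\varphi(n)=\ex(n,\M).
\]
The family $\M$ is essentially the decomposition family of Simonovits \cite{S74}. Its bipartite members are exactly the graphs spanned by two classes of an optimal coloring.

\begin{lemma}\label{lem lower}
We have $\ex(n,F)\geq e(T_{n,r})+\varphi(\lfloor n/r\rfloor)$.
\end{lemma}

\begin{proof}
Place an $\M$-free graph in a smallest part of $T_{n,r}$. A copy of $F$ would meet that part in a set $W$ with $\chi(F-W)\leq r-1$, which is impossible.
\end{proof}

The following description goes back to Erd\H{o}s and Simonovits \cite{E67,S68}. We prove it in the form we need.

\begin{lemma}\label{lem structure}
Let $0<\eta\leq1/(4rh)$. There is a constant $C=C(F,\eta)$ such that for large $n$, every $G\in\EX(n,F)$ has a vertex partition $V_1,\dots,V_r$ and a set $X$ of at most $C$ vertices with the following properties for each $i$.
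\begin{enumerate}
\item[(a)] $|V_i|=(1/r+o(1))n$, and $G$ differs from the complete $r$-partite graph on these parts in $o(n^2)$ pairs.
\item[(b)] Each vertex of $V_i\setminus X$ has at most $\eta n$ neighbors in $V_i$ and at most $2\eta n$ non-neighbors outside $V_i$.
\item[(c)] Adding a new vertex with neighborhood $V(G)\setminus(V_i\cup X)$ leaves $G$ $F$-free. Every vertex of $G$ has degree at least $n-|V_i|-C-1$.
\item[(d)] $G[V_i\setminus X]$ is $\M$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition with the maximum number of crossing edges. Then (a) follows from Lemma \ref{lem stability}. By (a), any linear-sized subsets of distinct parts contain a complete multipartite graph with $h$ vertices in each subset.

Suppose that every vertex outside $V_i\cup Z$ has at most $n/(2rh)$ non-neighbors in $V_i$, and add a new vertex with neighborhood $V(G)\setminus(V_i\cup Z)$. Any $h$ of its neighbors have more than $h$ common neighbors in $V_i$. So the new vertex could be replaced by an old one in any copy of $F$, and the new graph is $F$-free. Deleting any old vertex from it and using the extremality of $G$, we see that all degrees in $G$ are at least $n-|V_i|-|Z|-1$. By (a) we may take $|Z|=o(n)$, so the minimum degree is at least $(p-o(1))n$.

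Let $X$ be the set of vertices with more than $\eta n$ neighbors in their own part. The minimum degree bound gives (b), and taking $Z=X$ gives (c) once $|X|$ is bounded. By the choice of the partition, each $x\in X$ has more than $\eta n$ neighbors in every part. Hence $\prod_i(N(x)\cap V_i)$ has density at least $\eta^r$ in $\prod_iV_i$. If $|X|$ exceeds a suitable constant, then some $h$ of these products intersect in a set of density bounded below. The corresponding $h$ vertices have linearly many common neighbors in every part. This gives a complete $(r+1)$-partite graph with parts of size $h$, which contains $F$. Thus $|X|\leq C$.

Finally, by (b), any $h$ vertices of $V_i\setminus X$ have at least $n/(3r)$ common neighbors in each other part. A member of $\M$ in $G[V_i\setminus X]$ would therefore extend to a copy of $F$.
\end{proof}

\section{The proof of Theorem \ref{thm criterion}}\label{section criterion}

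Let $F$ be as in Theorem \ref{thm criterion}. Suppose for a contradiction that for every large $n$ there is a graph $G_n\in\EX(n,F)\cap\SPEX(n,F)$. Write $e_n=e(G_n)$ and $\rho_n=\lambda_1(G_n)$.

Every member of $\M$ contains a cycle and some member is bipartite. By Lemma \ref{lem KST}, we may fix $\gamma_1,\gamma_2$ for which Lemma \ref{lem peaks} applies to $\varphi$. Choose a small $\eta>0$, put $\theta=\eta^{\gamma_1-1}\geq\eta$, and let $C$ be given by Lemma \ref{lem structure}. Then take $N$ and $\Phi$ from Lemma \ref{lem peaks}, with $N$ large in terms of $\eta$. The constants implied by $O(\cdot)$ in this section do not depend on $\eta$ or $N$.

Fix $n>N$, and let $G=G_n$ and $\Delta=\Phi(n)/n$. Since $\Delta\geq\varphi(N)/N$ and $\Delta/n\leq\varphi(N)/N^2$, we may assume that
\begin{equation}\label{eq scales}
C+h\leq\theta\Delta\qquad\text{and}\qquad\Delta\leq\theta n.
\end{equation}
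Take $V_1,\dots,V_r,X$ as in Lemma \ref{lem structure}. By part (d), each $V_i$ spans $O(n\Delta)$ edges. Hence the average degree $\bar d=2e_n/n$ equals $pn+O(\Delta)$. We first show that one part spans far fewer edges.

\begin{claim}\label{claim light}
Some part $V_i$ has $e(V_i)=O(\theta n\Delta)$.
\end{claim}

\begin{proof}
Let $a=2h\eta\leq1/4$, and let $Y\subseteq V_i\setminus X$ with $|Y|\leq an$. Split $V_i\setminus X$ into $\lceil1/a\rceil$ sets of size at most $2an$. Each of them, together with $Y$, spans at most $\Phi(3an)\leq(3a)^{\gamma_1}\Phi(n)$ edges. So $O(\theta n\Delta)$ edges of $G[V_i\setminus X]$ meet $Y$.

Suppose that every part spans more than $K\theta n\Delta$ edges, where $K$ is a large constant. By \eqref{eq scales}, the set $V_i\setminus(X\cup Y)$ then spans more than $hn$ edges for every such $Y$, and so it contains every forest on at most $h$ vertices. Let $B_1,\dots,B_r$ be induced forests partitioning $V(F)$. For $i=1,\dots,r$ in turn, embed $B_i$ in $V_i\setminus(X\cup Y)$, where $Y$ consists of the vertices of $V_i\setminus X$ that are not adjacent to all vertices already used. Lemma \ref{lem structure}(b) gives $|Y|\leq an$ at each step. We obtain a copy of $F$, a contradiction.
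\end{proof}

Fix this part $V_i$, and put
\[
D=n-|V_i|,\qquad\xi=\bar d-D.
\]
Some vertex of $V_i$ has degree at most $D+O(\theta\Delta)$. By Lemma \ref{lem structure}(c), all degrees are at least $D-C-1$ and at least $d_0:=pn-C-1$. It follows that $\xi=O(\Delta)$. Deleting that vertex shows $e_{n-1}\geq e_n-D-O(\theta\Delta)$, and therefore
\begin{equation}\label{eq edge step}
\frac{e_{n-1}}{(n-1)^2}-\frac{e_n}{n^2}\geq\frac{\bar d-e_n/n^2-D-O(\theta\Delta)}{(n-1)^2}=\frac{\xi}{n^2}-O\Big(\frac{\theta\Delta}{n^2}\Big).
\end{equation}

Next we find the corresponding inequality for the spectral radius. Let $\mathbf x$ be a nonnegative unit eigenvector of the adjacency matrix $A$ of $G$ for $\rho=\rho_n$.

\begin{claim}\label{claim vector}
We have $0\leq\rho-\bar d=O(\theta\Delta)$ and $\sum_vx_v\geq\sqrt n\,(1-O(\theta\Delta/n))$.
\end{claim}

\begin{proof}
By Lemma \ref{lem structure}(a) and (b), every $v\notin X$ has $0\leq d(v)-d_0\leq2\eta n$. Thus
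\[
\sigma^2:=\frac1n\sum_v(d(v)-\bar d)^2\leq\frac1n\sum_v(d(v)-d_0)^2\leq2\eta n(\bar d-d_0)+Cn=O(\theta n\Delta).
\]
A complete multipartite graph has only one positive eigenvalue. So Lemma \ref{lem structure}(a) and Weyl's inequality give $\lambda_2(G)\leq o(n)$, and hence $\bar d-\lambda_2(G)\geq n/3$. Write $\mathbf j=\mathbf 1/\sqrt n=\sqrt{1-\beta^2}\,\mathbf x+\beta\mathbf w$, where $\mathbf w$ is a unit vector orthogonal to $\mathbf x$. Then $\sigma=\|A\mathbf j-\bar d\,\mathbf j\|\geq|\beta|n/3$, so $\beta^2=O(\theta\Delta/n)$. The claim follows from $\rho\geq\bar d=\mathbf j^TA\mathbf j\geq\rho(1-2\beta^2)$ and $\sum_vx_v=\sqrt{n(1-\beta^2)}$.
\end{proof}

\begin{claim}\label{claim step}
We have $\displaystyle\frac{\rho_{n+1}}{n+1}-\frac{\rho_n}{n}\geq-\frac{2p\xi}{n^2}-O\Big(\frac{\theta\Delta}{n^2}\Big)$.
\end{claim}

\begin{proof}
Let $S=\sum_{v\notin V_i\cup X}x_v$. Every entry of $\mathbf x$ is at most $\sqrt n/\rho\leq3/\sqrt n$. Summing the eigenvalue equations over $V_i$ and using Claim \ref{claim light} gives
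\[
\rho\sum_{v\in V_i}x_v\leq|V_i|S+\frac{3}{\sqrt n}\big(C|V_i|+2e(V_i)\big)=(n-D)S+O(\theta\Delta\sqrt n).
\]
Hence $\sum_vx_v\leq S(\rho+n-D)/\rho+O(\theta\Delta/\sqrt n)$. By Claim \ref{claim vector} we have $\rho+n-D=n+\xi+O(\theta\Delta)$, and so
\[
S^2\geq\frac{\rho^2}{n}\Big(1-\frac{2\xi}{n}-O\Big(\frac{\theta\Delta}{n}\Big)\Big).
\]
Add a vertex to $G$ as in Lemma \ref{lem structure}(c). On the span of $\mathbf x$ and the new coordinate, the quadratic form of the new graph has matrix $\left[\begin{smallmatrix}\rho&S\\S&0\end{smallmatrix}\right]$. Using $S^2\leq n$, $\rho=pn+O(\Delta)$ and \eqref{eq scales}, we get
\[
\rho_{n+1}\geq\frac{\rho+\sqrt{\rho^2+4S^2}}{2}\geq\rho+\frac{S^2}{\rho}-\frac{S^4}{\rho^3}\geq\rho+\frac\rho n-\frac{2p\xi}{n}-O\Big(\frac{\theta\Delta}{n}\Big).
\]
Dividing by $n+1$ proves the claim.
\end{proof}

Combining Claim \ref{claim step} with \eqref{eq edge step} eliminates $\xi$. For every $n>N$,
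\[
\frac{\rho_{n+1}}{n+1}-\frac{\rho_n}{n}\geq-2p\Big(\frac{e_{n-1}}{(n-1)^2}-\frac{e_n}{n^2}\Big)-O\Big(\frac{\theta\Phi(n)}{n^3}\Big).
\]
We sum this over $n>N$. We have $\rho_n/n\to p$ and $e_n/n^2\to p/2$. Also $\sum_{n>N}\Phi(n)/n^3=O(\varphi(N)/N^2)$, because $\Phi(x)/x^{\gamma_2}$ is nonincreasing. Writing $s=e_N-pN^2/2$, we obtain
\[
\frac{\rho_{N+1}}{N+1}-p\leq\frac{2ps}{N^2}+O\Big(\frac{\theta\varphi(N)}{N^2}\Big).
\]
The left side is at least $2e_N/(N+1)^2-p=2s/N^2-O(1/N)$. Since $p<1$, it follows that $s=O(\theta\varphi(N))$. On the other hand, $\varphi(n)/\binom n2$ is nonincreasing by averaging, so Lemma \ref{lem lower} gives
\[
s\geq\varphi(\lfloor N/r\rfloor)-r\geq\frac{\varphi(N)}{3r^2}.
\]
For $\eta$ small enough this is a contradiction, and Theorem \ref{thm criterion} is proved.

\section{Planted independent sets}\label{section planting}

From now on $H$ is large. We discard the orders $h<H/L^2$, which have probability $o(1)$. The phrase {\em on average} refers to $h$ chosen uniformly from the integers in $[H/L^2,H]$.

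Let $G(h;j,k)$ be obtained from $G(h,1/2)$ by deleting all edges inside each of $j$ fixed disjoint $k$-sets $I_1,\dots,I_j$. Call an integer-valued graph invariant $\pi$ {\em chromatic} if for every graph $G$ and every independent set $I$ of $G$,
\[
\pi(G-I)\leq\pi(G)\leq\pi(G-I)+1\qquad\text{and}\qquad|\pi(G)-\chi(G)|\leq L.
\]
Part (a) of the next lemma is Heckel's coupling \cite{H}. Part (b) says that a large planted independent set usually costs a full color. It is the only place where we need to average over $h$.

\begin{lemma}\label{lem planting}
Let $j$ be fixed, let $L\leq k\leq2L-20\log L$, and let $F=G(h;j,k)$.
\begin{enumerate}
\item[(a)] The isomorphism classes of $F$ and $G(h,1/2)$ are at total variation distance at most $H^{-1+o(1)}$.
\item[(b)] If $\pi$ is chromatic, then on average
\[
\Pr\big(\pi(F)\neq\pi(F-I_1-\dots-I_j)+j\big)\leq j\Big(1-\frac{k}{2L}\Big)+O\Big(\frac1L\Big).
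\]
\end{enumerate}
\end{lemma}

\begin{proof}
After a random relabeling, $G(h;1,k)$ has density $X/\mu$ with respect to $G(h,1/2)$. So (a) holds for $j=1$ by Lemma \ref{lem moments}. The graph $G(h;j,k)$ arises from $G(h-k;j-1,k)$ by adding an independent $k$-set with random edges to the old vertices. This operation does not increase total variation distance, and (a) follows by induction.

Let $u_h=\E\,\pi(G(h,1/2))$, which is nondecreasing in $h$. Changing the edges at one vertex changes $\pi$ by at most $1$, so $\pi(G(h,1/2))$ has variance at most $h$ by vertex exposure. The Cauchy--Schwarz inequality and Lemma \ref{lem moments} give
\[
|\E\,\pi(G(h;1,k))-u_h|=|\mathrm{Cov}(\pi,X/\mu)|\leq H^{-1/2+o(1)}.
\]
For $j=1$ the difference $\pi(F)-\pi(F-I_1)$ is $0$ or $1$. It is therefore $0$ with probability at most $1-(u_h-u_{h-k})+H^{-1/3}$. For general $j$, delete $I_1,\dots,I_j$ in turn and apply (a) to the graph that remains after each deletion. The $i$th deletion fails to decrease $\pi$ with probability at most
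\[
1-\big(u_{h-(i-1)k}-u_{h-ik}\big)+2H^{-1/3}.
\]
The differences telescope when summed over $h$, so their average is at least $\frac kH(u_{H-jk}-u_{\lceil H/L^2\rceil})$. Since $\chi\geq h/\alpha$, Lemma \ref{lem moments} gives $u_{H-jk}\geq H/(2L)-O(L)$. Trivially $u_{\lceil H/L^2\rceil}=O(H/L^2)$. Thus the average is at least $k/(2L)-O(1/L)$, which proves (b).
\end{proof}

As a first application, we show that deleting a few well-chosen vertices rarely lowers the chromatic number. Let
\[
\chi_t(G)=\min\{\chi(G-D):|D|\leq t\}\qquad\text{and}\qquad\tau=\lfloor L^{2/3}\rfloor.
\]
The invariant $\chi_t$ is chromatic for $t\leq L$.

\begin{lemma}\label{lem resilience}
For $F=G(h,1/2)$, on average $\Pr(\chi_\tau(F)<\chi(F))=o(1)$.
\end{lemma}

\begin{proof}
It is enough to show that on average $\Pr(\chi_t(F)<\chi_{t-1}(F))=O(\log L/L)$, uniformly for $1\leq t\leq\tau$. Let $k=\lfloor2L-20\log L\rfloor$, and let $\mu$ and $Q$ be as in Lemma \ref{lem moments}. A {\em triple} is an ordered triple of disjoint independent $k$-sets. For a vertex $u$ and an integer $q$, let $\mathcal I(u,q)$ be the family of sets that occur in some triple $(I_1,I_2,I_3)$ of $F-u$ with
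\begin{equation}\label{eq triple}
\chi_{t-1}(F-u-I_1-I_2-I_3)\leq q.
\end{equation}
Call $F$ {\em typical} if the following two conditions hold.
\begin{enumerate}
\item[(i)] $Q(F)\leq\mu^2H^{-0.9}$.
\item[(ii)] Whenever $|\mathcal I(u,q)|\geq\mu(LH)^{-1/3}$, some member of $\mathcal I(u,q)$ contains no neighbor of $u$.
\end{enumerate}
By Markov's inequality, (i) fails with probability at most $H^{-0.09}$. The family $\mathcal I(u,q)$ is determined by $F-u$, and $Q(F-u)\leq Q(F)$. Exposing the edges at $u$ last and applying Lemma \ref{lem janson}, we see that (i) holds and (ii) fails with probability at most $H^2\exp(-H^{0.2})$.

Call a triple {\em bad} if $\chi_t(F)<\chi_{t-1}(F)$ and $\chi_t(F-I_1-I_2-I_3)=\chi_t(F)-3$. We claim that a typical $F$ has at most $\mu^3/L$ bad triples. Each bad triple satisfies \eqref{eq triple} for $q=\chi_t(F)-3$ and some $u$. If there were more than $\mu^3/L$ of them, then one vertex $u$ would serve more than $\mu^3/(LH)$, and so $|\mathcal I(u,q)|\geq\mu(LH)^{-1/3}$. By (ii), we could add $u$ to one set of a triple satisfying \eqref{eq triple} and keep that set independent. This gives $\chi_{t-1}(F)\leq q+3=\chi_t(F)$, a contradiction.

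The expected number of triples in $G(h,1/2)$ is at least $\mu^3/2$. Hence, in $G(h;3,k)$, the probability that the graph is typical and the planted triple is bad is at most $2/L$. By Lemma \ref{lem planting}(a), that graph is typical with probability $1-o(1/L)$. By Lemma \ref{lem planting}(b), on average the planted triple lowers $\chi_t$ by $3$ with probability $1-O(\log L/L)$. So on average $\chi_t<\chi_{t-1}$ has probability $O(\log L/L)$ in $G(h;3,k)$. By Lemma \ref{lem planting}(a), the same is true in $G(h,1/2)$.
\end{proof}

\section{The proof of Theorem \ref{thm coloring}}\label{section coloring}

Fix an even integer $m\geq20$. Choose $0<\delta\leq1/m$ so small that, for large $L$, a set with at most $8L^2$ elements has at most $2^{L^2/m}$ subsets of size at most $\delta L^2$. Implied constants in this section may depend on $m$.

Call a vertex set $W$ {\em sparse} if it is the union of two independent sets of size at most $2L$ each and $e(W)\leq\delta L^2$. Define
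\[
\psi(G)=\min\{1+\chi(G-W):W\text{ is sparse}\}.
\]
This is the chromatic number when one color class is only required to be sparse, and it is a chromatic invariant. Our goal is to show that $\psi(F)\geq\chi(F)$ for most $F$. The key is the following lemma, which holds for each order $h$ separately.

\begin{lemma}\label{lem key}
Let $H/L^2\leq h\leq H$, let $F=G(h,1/2)$, and let $R$ be a fixed set of at most $(2m-2-15/m)L$ vertices. Then
\[
\Pr\big(\psi(F-R)+m-1<\chi_\tau(F)\big)=o(1).
\]
\end{lemma}

The idea is to cut the sparse class into $m$ independent blocks and to complete each block to a color class with vertices of $R$. These $m$ sets are not independent. We show that if the edges inside them cannot be avoided by recoloring, then $F$ has too short a description.

For an integer $r$, an {\em $r$-frame} of $(F,R)$ is a sequence $(W_1,\dots,W_m)$ of disjoint, possibly empty, independent sets of $F-R$, each of size at most $5L/m$, such that
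\[
\chi(F-R-W_1-\dots-W_m)\leq r-m.
\]
Its {\em size} is $\sum|W_i|$. Let $N_{r,w}(F,R)$ be the number of $r$-frames of size $w$. We first show that one sparse set yields many frames.

\begin{lemma}\label{lem frames}
With probability $1-o(1)$, the following holds for all $r$ and $w$. If $F-R$ has a sparse set $W$ of size $w$ with $\chi(F-R-W)\leq r-m$, then
\begin{equation}\label{eq many frames}
N_{r,w}(F,R)\geq\max\big\{1,\ 2^{w^2/2-13L^2/m}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$ and $w\leq4L$, and put $B=2^{w^2/2-13L^2/m}$. Given such a set $W$, split each of its two independent sets evenly into $m/2$ blocks. This is a frame, so $N_{r,w}\geq1$. The number of pairs of vertices in different blocks is at least $w^2/2-10L^2/m$, and at most $L^2/m$ of them are edges.

Suppose that $N_{r,w}(F,R)<B$, and form $F'$ by adding any set of edges between different blocks. There are at least $2^{w^2/2-11L^2/m}$ ways to do so. The chosen frame is still a frame of $(F',R)$. Every frame of $(F',R)$ is a frame of $(F,R)$, so $N_{r,w}(F',R)<B$. We can recover $F$ from $F'$, one of its fewer than $B$ frames, and the edge set of $F[W]$, for which there are at most $2^{L^2/m}$ choices. Hence the probability of such an $F$ is at most
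\[
B\cdot2^{L^2/m}\cdot2^{-w^2/2+11L^2/m}=2^{-L^2/m}.
\]
There are $O(HL)$ relevant pairs $(r,w)$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem key}]
By symmetry, we may let $R$ range over all sets of the given size. Let $\mathcal B$ be the set of pairs $(F,R)$ such that $\alpha(F)\leq2L$ and, for some $r$ and some $w\leq4L$, both $\chi_\tau(F)>r$ and \eqref{eq many frames} hold. Take $r=\psi(F-R)+m-1$ and apply Lemmas \ref{lem moments} and \ref{lem frames}. This shows that it is enough to prove
\begin{equation}\label{eq goal}
|\mathcal B|=o\Big(2^{\binom h2}\binom{h}{|R|}\Big).
\end{equation}
Fix $(F,R)\in\mathcal B$ together with its $r$ and $w$, and put $\zeta=1/m^2$.

\medskip\noindent{\bf Step 1: distributing $R$.}
Choose an $r$-frame of size $w$ uniformly at random, and reveal its blocks in order. For a given frame, let $w_i=|W_i|$, let $p_i$ be the conditional probability of $W_i$ given $W_1,\dots,W_{i-1}$, and let $a_i=\lfloor-\log p_i\rfloor$. The product of the $p_i$ is $1/N_{r,w}$, so
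\[
\sum_ia_i\geq\frac{w^2}{2}-\frac{13L^2}{m}-m.
\]
There are at most $2^{w_iL}$ sets of size $w_i$, so the probability that $a_i>w_iL+L$ for some $i$ is $O(L2^{-L})$. We discard these frames. For each remaining frame, define
\begin{equation}\label{eq kappa}
\kappa_i=2L-2w_i+\frac{a_i}{L}-\zeta L.
\end{equation}
Then $0\leq\kappa_i\leq2L$. Since $2w-w^2/(2L)\leq2L$ for every $w$, we have
\[
\sum_i\lfloor\kappa_i\rfloor\geq2mL-2w+\frac{w^2}{2L}-\frac{14L}{m}-O(1)\geq\Big(2m-2-\frac{15}{m}\Big)L\geq|R|.
\]
We may therefore partition $R$ into sets $R_1,\dots,R_m$ with $|R_i|\leq\kappa_i$. Put $U_i=R_i\cup W_i$.

\medskip\noindent{\bf Step 2: a minimal set of edges.}
Deleting all edges inside the sets $U_i$ makes $F$ $r$-colorable. Let $\Gamma$ be an inclusion-minimal set of such edges for which $F^*=F-\Gamma$ is $r$-colorable. By minimality, every edge of $\Gamma$ is monochromatic in every proper $r$-coloring of $F^*$. Consider the components $K$ of the graph formed by $\Gamma$, ignoring isolated vertices. Each lies in a single $U_i$, and in a single class of any proper $r$-coloring of $F^*$. Put
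\[
c(K)=|K\cap R|,\qquad z(K)=|K\setminus R|.
\]
The blocks $W_i$ are independent, so every edge of $\Gamma$ meets $R$. This has three consequences. First, $c(K)\geq1$. Second, $\alpha(F^*)\leq2L+|R|\leq2mL$. Third, deleting from $F$ the vertices of $R$ that lie in components leaves an $r$-colorable graph, so $\sum_Kc(K)>\tau$.

Choose an index $i$ for which $U_i$ contains the most components with $c(K)=1$, and pick one vertex of $W_i$ from each of these components. The chosen vertices form a set $Y$ which is independent in $F^*$. With $y=|Y|$, we have
\begin{equation}\label{eq cover}
2\sum_K(c(K)-1)+my\geq\sum_Kc(K)>\tau.
\end{equation}

Call $K$ {\em large} if $c(K)>L$. Each $U_i$ contains at most one large component, because $|R_i|\leq2L$. Let $S$ be the set of indices $i$ for which there is one, and denote it by $K_i$. Define
\[
g=\sum_K\Big[(c(K)-1)L-\binom{c(K)}{2}-c(K)z(K)\Big]+\sum_{i\in S}\big[a_i-(w_i-z(K_i))L\big]+\binom y2 .
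\]
This will be the number of bits saved by our description.

\medskip\noindent{\bf Step 3: the saving is large.}
Write $c=c(K)$ and $z=z(K)$. If $K$ is not large, then $c\leq L$ and $z\leq5L/m\leq L/4$. Its term in $g$ is
\[
(c-1)\Big(L-\frac c2-z\Big)-z\geq\frac{(c-1)L}{4}-z.
\]
If $K=K_i$ is large, then $cz+(w_i-z)L\leq cw_i$ and $c\leq\kappa_i\leq2L$. By \eqref{eq kappa}, its two terms in $g$ add up to at least
\[
c\Big(L-\frac c2-w_i\Big)+a_i-L\geq c\Big(\frac{\zeta L}{2}-\frac{a_i}{2L}\Big)+a_i-L\geq\frac{c\,\zeta L}{2}-L.
\]
Adding up, we get
\[
g\geq\frac{\zeta L}{2}\sum_K(c(K)-1)+\binom y2-O(L).
\]
By \eqref{eq cover}, either $\sum_K(c(K)-1)\geq\tau/4$ or $y\geq\tau/(2m)$. In both cases
\begin{equation}\label{eq saving}
g\geq L^{5/4}.
\end{equation}

\medskip\noindent{\bf Step 4: counting.}
Fix the choices in Steps 1 and 2 for every $(F,R)\in\mathcal B$ and every remaining frame. The {\em shape} of the frame records $r$, the numbers $w_i$ and $a_i$, and a list of the components, giving for each one its index $i$, the numbers $c(K)$ and $z(K)$, and whether it meets $Y$. There are $2^{O(L\log L)}$ shapes. The shape determines $S$, $y$, $g$ and $a_S:=\sum_{i\in S}a_i$. For a given shape, let $\mathcal T$ be the set of all triples $(F,R,(W_i)_{i\in S})$ that arise from frames of that shape.

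We first bound $|\mathcal T|$ from below for some shape. For each $(F,R)\in\mathcal B$, the frames of some one shape have total probability at least $2^{-O(L\log L)}$. Among these, the frames with prescribed blocks $(W_i)_{i\in S}$ have total probability at most $2^{-a_S}$. Indeed, at each step $i\in S$ the prescribed block must be drawn, and it must have conditional probability at most $2^{-a_i}$. So at least $2^{a_S-O(L\log L)}$ different sequences $(W_i)_{i\in S}$ occur. Pigeonholing over $(F,R)$, some shape has
\begin{equation}\label{eq T lower}
|\mathcal T|\geq|\mathcal B|\,2^{a_S-O(L\log L)}.
\end{equation}

For an upper bound, fix in advance one proper $r$-coloring of every $r$-colorable graph on $\{1,\dots,h\}$. A member of $\mathcal T$ is determined by the following data.
\begin{enumerate}
\item[(i)] The graph $F^*$ and a list of the vertices of $Y$. Since $Y$ is independent in $F^*$, there are at most $h^y2^{\binom h2-\binom y2}$ choices.
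\item[(ii)] One vertex from each component that does not meet $Y$, with at most $h$ choices each.
\item[(iii)] The other vertices of the components, and which vertices of the components lie in $R$. Each component lies in one class of the fixed coloring of $F^*$, and classes have at most $2mL$ vertices. So there are $2^{O(L\log L)}$ choices.
\item[(iv)] The edges of $\Gamma$, with at most $2^{\binom{c(K)}2+c(K)z(K)}$ choices for each $K$.
\item[(v)] The remaining $|R|-\sum_Kc(K)$ vertices of $R$, and the $w_i-z(K_i)$ vertices of $W_i\setminus K_i$ for each $i\in S$, with at most $h$ choices each.
\end{enumerate}
Multiplying and using $h\leq2^L$, we obtain
\[
|\mathcal T|\leq2^{\binom h2+|R|L+a_S-g+O(L\log L)}.
\]
Since $h\geq H/L^2$, we have $\binom{h}{|R|}\geq2^{|R|L-O(L\log L)}$. Comparing with \eqref{eq T lower} and using \eqref{eq saving} gives
\[
|\mathcal B|\leq2^{\binom h2}\binom{h}{|R|}\,2^{-L^{5/4}+O(L\log L)},
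\]
which proves \eqref{eq goal}.
\end{proof}

We can now finish the proof of Theorem \ref{thm coloring}. Let
\[
k=\Big\lfloor\Big(2-\frac{15}{m(m-1)}\Big)L\Big\rfloor,\qquad F=G(h;m-1,k),\qquad R=I_1\cup\dots\cup I_{m-1}.
\]
Then $|R|\leq(2m-2-15/m)L$. Deleting edges inside $R$ does not change $F-R$ and cannot increase $\chi_\tau(F)$. So the conclusion of Lemma \ref{lem key} also holds for this $F$. Consider the chain
\[
\psi(F)=\psi(F-R)+m-1\geq\chi_\tau(F)=\chi(F).
\]
On average, the first step fails with probability at most $15/(2m)+o(1)$, by Lemma \ref{lem planting}(b). The second fails with probability $o(1)$, by Lemma \ref{lem key}. The third fails with probability $o(1)$, by Lemmas \ref{lem resilience} and \ref{lem planting}(a). Using Lemma \ref{lem planting}(a) once more, together with Lemma \ref{lem moments}, we conclude that for large $H$,
\[
\Pr\big(\psi(F_H)\geq\chi(F_H)\text{ and }\alpha(F_H)\leq2L\big)\geq1-\frac8m.
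\]
On this event, suppose that two classes of an optimal coloring span at most $\delta L^2$ edges. Their union is then sparse, and $\psi(F_H)\leq\chi(F_H)-1$, a contradiction. Taking $m\geq8/\epsilon$ proves Theorem \ref{thm coloring}.

\section{The proofs of Theorems \ref{thm main} and \ref{thm turan}}\label{section deduction}

Fix $\epsilon>0$, and take $\delta$ from Theorem \ref{thm coloring} applied with $\epsilon/2$. For large $H$, with probability at least $1-\epsilon$, the graph $F=F_H$ satisfies the conclusion of that theorem and also has $h\geq H/L^2$ and $\alpha(F)\leq2L$. Fix such an $F$. Then $r=\chi(F)-1\geq h/(2L)-1\geq2L$.

Take an optimal coloring, and move the at most $2L$ vertices of one class into distinct other classes. This partitions $V(F)$ into $r$ sets, each inducing a star together with isolated vertices. In any optimal coloring, two classes have at most $4L$ vertices and span more than $\delta L^2>4L$ edges, so they span a cycle. Thus Theorem \ref{thm criterion} applies to $F$. Since $\epsilon$ was arbitrary, Theorem \ref{thm main} follows.

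For the upper bound in Theorem \ref{thm turan}, note that $\M$ contains a subgraph of $K_{a,a}$ with $a=\lfloor2L\rfloor$. By Lemmas \ref{lem structure}(d) and \ref{lem KST}, the surplus is $O(n^{2-1/a})$. This is at most $n^{2-1/(3L)}$ for large $n$.

For the lower bound, take a balanced complete bipartite graph on $\lfloor n/r\rfloor$ vertices, and keep each edge independently with probability $q=n^{-4/(\delta L)}$. Only bipartite members of $\M$ can appear. Each of these has at most $4L$ vertices and more than $\delta L^2$ edges, so its expected number of copies is at most $n^{4L}q^{\delta L^2}=1$. Deleting an edge from each copy shows that $\varphi(\lfloor n/r\rfloor)=\Omega(n^{2-4/(\delta L)})$. By Lemma \ref{lem lower}, we may take $K=5/\delta$.

\section{Conclusion}

We have shown that the behavior found for odd wheels in \cite{CDT} occurs, for infinitely many $n$, for almost every forbidden graph. In the same sense, almost no graph satisfies the hypothesis of Theorem \ref{thm WKX} or of its extensions.

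Two limitations remain. First, our results hold for almost all orders $h$, and we have not proved them for every large $h$. We expect that they do hold for every large $h$. This would follow from a version of Lemma \ref{lem planting}(b) without the average, which seems to require new information about the distribution of $\chi(G(h,1/2))$. Second, Theorem \ref{thm criterion} separates the two extremal families only for infinitely many $n$. It would be interesting to know whether they are disjoint for most $n$.

The first hypothesis of Theorem \ref{thm criterion} was used only to find a part with few internal edges. We believe that it can be removed, which would reduce the problem of Liu and Ning for non-bipartite graphs to the case of linear surplus.

\begin{conjecture}
If $\chi(F)=r+1\geq3$ and $F$ is spectral-consistent, then $\ex(n,F)=e(T_{n,r})+O(n)$.
\end{conjecture}

\end{document}
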